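# Energy equality for Newtonian and power-law fluids at and beyond the weak-type endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beirão da Veiga and Yang proved the energy equality for three-dimensional power-law fluids when $\nabla u\in L^p_tL^q_x$ and $(p,q)$ lies on a critical curve. We show that the time integral may diverge logarithmically. In particular, $\nabla u\in L^{p,\infty}_tL^{q,\infty}_x$ suffices at every point of the curve with finite $q\neq 9/5$. For $q>9/5$ this class contains fields whose energy collapses self-similarly to a point. We exclude such behaviour by a Liouville theorem for the Euler equations, which also yields a slightly supercritical criterion.

## 1. Introduction

Let $\Omega$ be a smooth bounded domain in $\mathbb R^3$, or $\Omega=\mathbb R^3$, and let $T<\infty$. Consider
$$\partial_tu+u\cdot\nabla u-\operatorname{div}S+\nabla\pi=0,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0 .$$
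Power-law fluids have $S=|Du|^{r-2}Du$, where $Du$ is the symmetric gradient. The case $r=2$ is Navier–Stokes. For $r\ge 11/5$ the energy equality needs no extra hypothesis (see [1]), so we fix $6/5<r<11/5$.

Let $\mathcal V(\Omega)$ be the space of smooth, compactly supported, divergence-free fields, and $L^2_\sigma$ its closure in $L^2$. Let $V_r=\{w\in L^2_\sigma:\nabla w\in L^r,\ w|_{\partial\Omega}=0\}$. A *weak solution* is a field $u\in C_w([0,T];L^2_\sigma)\cap L^r(0,T;V_r)$, with a stress $S\in L^{r'}(\Omega\times(0,T))$, such that
$$\tfrac{d}{dt}(u,\varphi)=(u\otimes u-S,\nabla\varphi)\qquad\text{for all }\varphi\in\mathcal V(\Omega).\tag{1.1}$$
This includes Leray–Hopf solutions. We assume neither an energy inequality nor a constitutive law. The *energy equality* is
$$\|u(t)\|_2^2+2\int_0^t(S,\nabla u)\,d\tau=\|u(0)\|_2^2\qquad\text{for all }t\in[0,T].\tag{1.2}$$
For power-law fluids, $(S,\nabla u)=\|Du\|_r^r$. On weak $L^q$ we use the norm $\|F\|_{q,\infty}=\sup_E|E|^{1/q-1}\int_E|F|$.

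### Known results

Put
$$p=\frac{5q}{5q-6}\quad\text{if }\ \tfrac95\le q<\infty,\qquad\quad p=\frac{q(5r-9)}{3r+2q-9}\quad\text{if }\ \tfrac{9-3r}2<q<\tfrac95 .\tag{1.3}$$
The second range is nonempty only if $r>9/5$.

Beirão da Veiga and Yang [1], extending Berselli and Chiodaroli [2], proved (1.2) when $\nabla u\in L^p(0,T;L^q)$. For $r>2$ they also assume $q\ge 3r/(5r-6)$. See also Zhang [3]. These are still the exponents listed for Navier–Stokes in the 2026 paper [4].

For Navier–Stokes without boundary, each of the following refinements also suffices.

* Cheskidov, Constantin, Friedlander and Shvydkoy [5]: $u\in L^3B^{1/3}_{3,\infty}$.
* Cheskidov and Luo [6]: $u\in L^{\beta,\infty}B^{2/\beta+2/m-1}_{m,\infty}$ with $2/m+1/\beta<1$ and $1\le\beta<m$.
* Cheskidov and Luo [6]: $u\in L^\beta B^{5/(2\beta)+3/m-3/2}_{m,\infty}$ with $2/m+1/\beta\ge1$ and $0<\beta\le3$. This is the range containing the first branch of (1.3), and it requires strong integrability in time.
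* Wang, Wei and Ye [7]: $\nabla u\in L^pL^{q,\infty}$ on the second branch of (1.3), again strong in time.

For the Euler equations, Chae and Wolf [8] excluded concentration of energy at a point under the Lipschitz bound $\|\nabla v(t)\|_\infty\le C/(T-t)$. A transfer of their argument to Navier–Stokes is outlined in [9].

### New results

**Theorem 1.** *Let $u$ be a weak solution, let $p,q$ satisfy (1.3), and put $f(t)=\|\nabla u(t)\|_{q,\infty}$. Then (1.2) holds under any one of the following conditions, as $N\to\infty$.*

**(a)** *$q>9/5$ and*
$$\int_0^T\min(f,N)^p\,dt=O(\log N).$$
*More generally, there is a nondecreasing function $\Phi\ge1$ with $\Phi(L)\to\infty$ as $L\to\infty$, depending only on $\Omega,T,q,r$, such that the bound $O(\Phi(\log N)\log N)$ suffices.*

**(b)** *$q<9/5$ and*
$$\int_0^T\min(f,N)^p\,dt=O\big((\log N)^\kappa\big),\qquad \kappa=\frac{p-r}{3-r}>1 .$$

**(c)** *$q=9/5$ and*
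$$\int_0^T\min(\|\nabla u\|_{9/5},N)^3\,dt=o(\log N).$$

**Corollary.** *If $q\ne9/5$, then*
$$\nabla u\in L^{p,\infty}(0,T;L^{q,\infty}(\Omega))$$
*implies (1.2). For every $q$ in (1.3), so does*
$$\int_0^T\frac{\|\nabla u\|_q^p}{\log(e+\|\nabla u\|_q)}\,dt<\infty .$$

The first statement follows from the layer-cake formula. The second follows by dominated convergence from $\min(y,N)^p/\log(e+N)\le y^p/\log(e+y)$.

For Navier–Stokes with $q=2$, the condition $u\in L^{5/2}H^1$ becomes $u\in L^{5/2,\infty}H^1$. Thus a solution with $\|\nabla u(t)\|_2\le C(T-t)^{-2/5}$ loses no energy at time $T$.

Parts (b) and (c) follow by averaging the energy flux over scales. Part (a) is the main result. To see its difficulty, take $0\ne W\in\mathcal V(\mathbb R^3)$ and consider
$$(T-t)^{-3/5}\,W\big(x/(T-t)^{2/5}\big).$$
This field lies in the energy class and satisfies (a) for every $q>9/5$, yet all its energy disappears at time $T$. By scaling, it lies in none of the classes listed above. Excluding such behaviour requires the dynamics of the equation, which enter through the next theorem.

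**Theorem 2.** *Let $9/5<q<\infty$ and $p=5q/(5q-6)$. Let $v\in L^\infty(I;L^2_\sigma(\mathbb R^3))$ be a weak Euler solution on an open interval $I$. Assume that*
$$\int_{1/N}^N y^{p-1}\,\big|\{t\in I:\|\nabla v(t)\|_{q,\infty}>y\}\big|\,dy=O(\log N),\tag{1.4}$$
*which holds if $\nabla v\in L^{p,\infty}(I;L^{q,\infty})$. Then $v$ satisfies the local energy equality. If $I$ is unbounded, then $v=0$.*

We do not move the curve (1.3) by a power, and $\Phi$ is not explicit. We make no weak-type claim at $q=9/5$ or $q=\infty$.

**Sources of ideas.** Rescaling with the energy-preserving Euler scaling and then using vorticity transport is the strategy of [8]; see also [10]. The main new step is a transport argument (Section 5) that works when $\omega\cdot\nabla v$ is not integrable. It draws on DiPerna–Lions renormalization [11] and on Wolf's subtraction of a local harmonic gradient [12]. Splitting time according to the size of a norm is used in [6].

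## 2. The energy flux

Let $A$ be the Stokes operator and $\mathbb P$ the Helmholtz projection, which is bounded on $L^a$ for $1<a<\infty$. We use two standard facts [13]. First, $e^{-\tau A}$ is a bounded, strongly continuous semigroup on $V_r$. Second,
$$\|\nabla^ke^{-\tau A}\mathbb Pg\|_c\le C\tau^{-\frac k2-\frac32(\frac1a-\frac1c)}\|g\|_a\qquad(k=0,1,\ \ 1<a\le c<\infty,\ \ \tau>0).\tag{2.1}$$

For $w\in L^2_\sigma$ put $w^\ell=e^{-\ell^2A}w$ and
$$\Pi_\ell(w)=\int(w\cdot\nabla w^\ell)\cdot w=\int(w\cdot\nabla w^\ell)\cdot(w-w^\ell).$$
Since $D(A^2)\subset H^4\subset W^{1,\infty}$,
$$|\Pi_\ell(w)|\le C\ell^{-4}\|w\|_2^3\qquad(\ell\le1).\tag{2.2}$$

By density, (1.1) holds for $\varphi\in e^{-\ell^2A/2}V_r$. Hence $e^{-\ell^2A/2}u\in L^r(0,T;V_r)$ has time derivative in $L^{r'}(0,T;V_r^*)$. The Lions–Magenes lemma gives
$$\|e^{-\ell^2A/2}u(t)\|_2^2-\|e^{-\ell^2A/2}u(0)\|_2^2+2\int_0^t(S,\nabla u^\ell)\,d\tau=2\int_0^t\Pi_\ell(u)\,d\tau .$$
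As $u^\ell\to u$ in $L^r(0,T;V_r)$, the energy equality follows once
$$\liminf_{\ell\to0}\int_0^T|\Pi_\ell(u)|\,dt=0.\tag{2.3}$$

**Lemma 3.** *Let $1<s<c<\infty$, $1\le j\le\infty$ and $d=3/s-3/c$. Let $w\in L^2_\sigma$ vanish on $\partial\Omega$, with $\nabla w\in L^{s,j}$. Then*
$$\big\|\,\ell^{d}\|\nabla w^\ell\|_c\big\|_{L^j(d\ell/\ell)}\le C\|\nabla w\|_{L^{s,j}}.$$
*If $d<1$, the same bound holds for $\ell^{d-1}\|w-w^\ell\|_c$.*

*Proof.* Let $H_\tau$ be the adjoint of $\nabla e^{-\tau A}\mathbb P$. Integration by parts gives $Ae^{-\tau A}w=H_\tau\nabla w$. Therefore
$$\nabla w^\ell=\int_{\ell^2}^\infty\nabla H_\tau\nabla w\,d\tau,\qquad \frac{w-w^\ell}{\ell}=\frac1\ell\int_0^{\ell^2}H_\tau\nabla w\,d\tau .$$
By (2.1), duality and $H_\tau=e^{-\tau A/2}H_{\tau/2}$, we have
$$\|\nabla^kH_\tau F\|_c\le C\tau^{-\frac{1+k}2-\frac32(\frac1a-\frac1c)}\|F\|_a\qquad(k=0,1).$$
So each of the two expressions has the form $T_\ell\nabla w$, where $\|T_\ell F\|_c\le C\ell^{3/c-3/a}\|F\|_a$ for all $a$ near $s$. The second expression needs $d<1$ here.

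Choose such exponents $a_0<s<a_1$, and write $1/s=(1-\vartheta)/a_0+\vartheta/a_1$. With $\lambda=\ell^{3/a_0-3/a_1}$,
$$\ell^d\|T_\ell F\|_c\le C\lambda^{-\vartheta}\inf_{F=F_0+F_1}\big(\|F_0\|_{a_0}+\lambda\|F_1\|_{a_1}\big).$$
The claim follows from the real interpolation identity $(L^{a_0},L^{a_1})_{\vartheta,j}=L^{s,j}$. ∎

## 3. Proof of Theorem 1(c) and (b)

**Part (c).** Hölder's inequality gives
$$|\Pi_\ell(w)|\le\|w\|_{9/2}\cdot\ell^{1/6}\|\nabla w^\ell\|_2\cdot\ell^{-1/6}\|w-w^\ell\|_{18/5}.$$
Apply Sobolev's inequality and Lemma 3 with $s=9/5$ and $j=2$. Since $L^{9/5}\subset L^{9/5,2}$, we obtain
$$\int_0^\infty|\Pi_\ell(w)|\,\frac{d\ell}\ell\le C\|\nabla w\|_{9/5}^3 .$$
Put $g_0=\|\nabla u\|_{9/5}$. Use this bound where $g_0\le N$, and (2.2) elsewhere:
$$\int_{N^{-1/2}}^1\int_0^T|\Pi_\ell(u)|\,dt\,\frac{d\ell}\ell\le C\int_{\{g_0\le N\}}g_0^3\,dt+CN^2|\{g_0>N\}|\le C\int_0^T\min(g_0,N)^3dt .$$
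The right side is $o(\log N)$, while $\int_{N^{-1/2}}^1d\ell/\ell=\frac12\log N$. This proves (2.3).

**Part (b).** Put $g=\|\nabla u\|_r\in L^r(0,T)$, and define $\theta\in(0,1)$ by $\frac59=\frac\theta q+\frac{1-\theta}r$. By (1.3), we also have $\frac13=\frac\theta p+\frac{1-\theta}r$. Hence $p>3$ and $3\theta/p=1/\kappa$.

Interpolation between $L^{q,\infty}$ and $L^r$ gives
$$g_0^3\le Cf^{3\theta}g^{3(1-\theta)}=C(f^p)^{1/\kappa}(g^r)^{1-1/\kappa}.$$
Split $(0,T)$ into $\{f\le K\}$, $\{K<f\le N\}$ and $\{f>N\}$. Hölder's inequality and the hypothesis give
$$\int_0^T\min(g_0,N)^3dt\le C_K+C\log N\Big(\int_{\{f>K\}}g^r\,dt\Big)^{1-1/\kappa}+CN^{3-p}(\log N)^\kappa .$$
Divide by $\log N$, let $N\to\infty$, and then let $K\to\infty$. This yields the hypothesis of (c). ∎

## 4. Good scales

From now on $9/5<q<\infty$ and $p=5q/(5q-6)$. Fields on $\Omega$ vanish on $\partial\Omega$ and are extended by zero. Fix a radial mollifier $\eta\in C_c^\infty(B_1)$, and put $\eta_\ell=\ell^{-3}\eta(\cdot/\ell)$.

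### Estimates at a fixed time

Let $w\in L^2_\sigma$ with $\|w\|_2\le M$. Constants may depend on $M$. Define
$$\Lambda=\|\nabla w\|_{q,\infty}^{2p/5},\qquad\text{so that}\qquad \|\nabla w\|_{q,\infty}=\Lambda^{5/2-3/q}.$$
Let $c>\max(q,2)$ satisfy $\nu:=1-3/q+3/c>0$. Interpolate Lemma 3 (with $s=q$, $j=\infty$) against the bound $\|w-w^\ell\|_2+\ell\|\nabla w^\ell\|_2\le C$. For $2\le a\le c$ this gives
$$\|w-w^\ell\|_a+\ell\|\nabla w^\ell\|_a\le C\Lambda^{\frac32-\frac3a}(\ell\Lambda)^{\theta\nu},\qquad\theta=\frac{1/2-1/a}{1/2-1/c}.\tag{4.1}$$
Since $q>9/5$, some $c\ge9/2$ is allowed. Taking $\ell=1/\Lambda$ and using (2.1), we get
$$\|w\|_a\le C\Lambda^{\frac32-\frac3a}\qquad(2\le a\le9/2).\tag{4.2}$$

For $a=3$ we can arrange $\theta\nu>1/3$. If $q<3$, take $c=3$, so that $\theta\nu=2-3/q$. If $q\ge3$, let $c\downarrow q$, so that $\theta\nu\to q/(3q-6)$. Together with (2.1) and (4.2), this gives some $\gamma\in(0,1]$ with
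$$\big(\|w-w^\ell\|_3+\ell\|\nabla w^\ell\|_3\big)^3\le C\Lambda^{3/2}\min(1,\ell\Lambda)^{1+\gamma}.\tag{4.3}$$
Applied on $\mathbb R^3$ to the zero extension, (4.3) also holds with $e^{\ell^2\Delta}w$ in place of $w^\ell$.

On $\mathbb R^3$ we also use the Duchon–Robert flux
$$\mathcal D_\ell(w)=\frac14\int\nabla\eta_\ell(h)\cdot\delta_hw\,|\delta_hw|^2\,dh,\qquad\delta_hw=w(\cdot+h)-w.$$
Let $P_\ell$ denote either $|\Pi_\ell(w)|$ or $\|\mathcal D_\ell(w)\|_1$. After decreasing $\gamma$, we have
$$P_\ell\le C\ell^{-1}\|w\|_3^3\le C\ell^{-5/2}(\ell\Lambda)^{3/2},\qquad\quad P_\ell\le C\ell^{-5/2}(\ell\Lambda)^{5/2+\gamma}\ \text{ if }\ell\Lambda\le1.\tag{4.4}$$
The first bound follows from Hölder's inequality, (2.1) and (4.2).

For $\mathcal D_\ell$, the second bound follows from (4.3) and $\|\delta_hw\|_3\le2\|w-w^\ell\|_3+|h|\,\|\nabla w^\ell\|_3$.

For $\Pi_\ell$, take $b>q$ and $2/a+1/b=1$, so that $2<a<9/2$. Fix an allowed $c\ge 9/2$. Lemma 3, (4.1) and (4.2) give
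$$|\Pi_\ell(w)|\le\|w\|_a\|\nabla w^\ell\|_b\|w-w^\ell\|_a\le C\Lambda^{5/2}(\ell\Lambda)^{\theta\nu+3/b-3/q}.$$
The last exponent is positive when $b$ is close to $q$. This proves (4.4).

### Time-dependent fields

For a field $v$ on a time interval $I$, put
$$\Theta_v(\sigma)=e^{5\sigma/2}\,|\{t\in I:\Lambda(t)>e^\sigma\}|\qquad(\sigma\in\mathbb R).$$
The Euler rescaling
$$v\mapsto\ell^{3/2}v(x_0+\ell x,\ t_0+\ell^{5/2}t)\tag{4.5}$$
preserves the $L^2$ norm and replaces $\Theta_v(\sigma)$ by $\Theta_v(\sigma-\log\ell)$.

**Definition.** Let $1\le L_0\le\infty$. A scale $\ell$ is *$(M,L_0)$-good* for $v$ if $\sup_t\|v(t)\|_2\le M$ and
$$\int_{-L}^L\Theta_v(\sigma-\log\ell)\,d\sigma\le ML\Big(1+\frac L{L_0}\Big)\qquad\text{for all }L\ge1 .$$

For $v$ bounded in $L^2$, condition (1.4) says that the scale $1$ is $(M,\infty)$-good for some $M$.

Monotonicity of the distribution function gives $\Theta_v(\sigma)\le e^{5/2}\int_{\sigma-1}^\sigma\Theta_v$. So at a good scale, uniformly in $L_0$,
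$$|\{t:\ell\Lambda(t)>y\}|\le C\ell^{5/2}y^{-5/2}(1+|\log y|)^2\qquad(y>0).\tag{4.6}$$
In particular, if $1$ is good and $J\subset I$ is bounded, then
$$\int_J\Lambda^k\,dt\le C(M,k,|J|)\qquad(0<k<5/2).\tag{4.7}$$

**Lemma 4.** *Suppose $1$ is $(M,L_0)$-good, and let $n$ be a real number with $1\le n\le L_0$. Then each of $[e^{-2n},e^{-n}]$ and $[e^n,e^{2n}]$ contains a $(C_0M,L_0)$-good scale, where $C_0$ is absolute.*

*Proof.* The integral of $\Theta_v\mathbf 1_{[-3n,3n]}$ is at most $12Mn$. By the weak $(1,1)$ maximal inequality, each of $[n,2n]$ and $[-2n,-n]$ contains a point $\sigma_0$ where its maximal function is at most $CM$. Put $\ell=e^{-\sigma_0}$. This gives the required bound for $L\le n$. For $L>n$, use $[\sigma_0-L,\sigma_0+L]\subset[-3L,3L]$. ∎

Concentration of energy is measured by
$$Q_v(h)=\operatorname*{ess\,sup}_{t\in I}\ h^{3/2}\|e^{h^2\Delta}v(t)\|_\infty .$$

**Lemma 5.** *If $\ell$ is $(M,L_0)$-good for $v$, then $\int_IP_\ell\,dt\le C$. Moreover, for $K\ge1$ and $\varepsilon>0$,*
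$$\int_IP_\ell\,dt\le CK^{-\gamma/2}+C_K\big(\varepsilon+\varepsilon^{-3/2}Q_v(\varepsilon\ell)\big).$$
*The constants do not depend on $\ell$, $L_0$ or $I$.*

*Proof.* By (4.4) and (4.6), the times with $2^j<\ell\Lambda\le2^{j+1}$ contribute at most $C(1+|j|)^2\min(2^{\gamma j},2^{-j})$. Summing over $j\in\mathbb Z$ gives the first claim. It also bounds the contribution of $\{\ell\Lambda\notin[1/K,K]\}$ by $CK^{-\gamma/2}$.

The remaining times have measure at most $C_K\ell^{5/2}$. At those times, split $v=(v-e^{h^2\Delta}v)+e^{h^2\Delta}v$ with $h=\varepsilon\ell$. By (4.3) and (4.4),
$$P_\ell\le C\ell^{-1}\big(h\Lambda^{5/2}+M^2h^{-3/2}Q_v(h)\big)\le C_K\ell^{-5/2}\big(\varepsilon+\varepsilon^{-3/2}Q_v(\varepsilon\ell)\big).\qquad∎$$

**Lemma 6.** *Let $1$ be $(M,L_n)$-good for $v_n:I\to L^2_\sigma(\mathbb R^3)$, where $L_n\to\infty$ or $L_n=\infty$. Suppose $v_n(t)\rightharpoonup v(t)$ for every $t$. Then $1$ is $(M,\infty)$-good for $v$, and $v_n\to v$ in $L^3$ on bounded subsets of $\mathbb R^3\times I$.*

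*Proof.* Weak lower semicontinuity gives $\Lambda\le\liminf\Lambda_n$. By Fatou's lemma, $\Theta_v\le\liminf\Theta_{v_n}$. A second use of Fatou's lemma gives the first claim.

For bounded $J$, (4.3) and (4.7) give
$$\int_J\|v_n-e^{h^2\Delta}v_n\|_3^3\,dt\le Ch^{1/2}\int_J\Lambda_n^2\,dt\le C_Jh^{1/2},$$
and the same holds for $v$. For fixed $h$, $e^{h^2\Delta}v_n\to e^{h^2\Delta}v$ pointwise and boundedly. The second claim follows. ∎

## 5. Euler flows cannot emerge from a point

Call $v$ an *admissible flow* on $I$ if it satisfies the hypotheses of Theorem 2. We take its weakly continuous representative.

By (4.2) and (4.7), $v\in L^3(\mathbb R^3\times J)$ for bounded $J\subset I$. Hence the pressure $\pi=(-\Delta)^{-1}\operatorname{div}\operatorname{div}(v\otimes v)$ lies in $L^{3/2}(\mathbb R^3\times J)$. Duchon and Robert [14] proved that every $L^3$ Euler solution satisfies, in distributions,
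$$\partial_t\tfrac{|v|^2}2+\operatorname{div}\Big(\big(\tfrac{|v|^2}2+\pi\big)v\Big)=-\mathcal D,\qquad\mathcal D=\lim_{\ell\to0}\mathcal D_\ell(v).$$
The local energy equality means $\mathcal D=0$. Lemma 4 provides good scales tending to zero, so by Lemma 5, $\mathcal D$ is a finite measure on $\mathbb R^3\times I$.

Let $\mathcal G$ be the set of Lebesgue points of $t\mapsto|v(t)|^2\in L^1$. For $t_1<t_2$ in $\mathcal G$ and $\phi\in C_c^\infty(\mathbb R^3)$,
$$\Big|\int\big(|v(t_2)|^2-|v(t_1)|^2\big)\phi\Big|\le\int_{t_1}^{t_2}\!\!\int\big(|v|^3+2|\pi||v|\big)|\nabla\phi|+2\int_{\mathbb R^3\times(t_1,t_2)}|\phi|\,d|\mathcal D|.\tag{5.1}$$
If $t_2-t_1\le1$, the first term on the right is at most $C(t_2-t_1)^{1/4}\|\nabla\phi\|_\infty$, by (4.2) and (4.7).

Consequently $|v(t)|^2dx$ has one-sided vague limits $\mu_{t_0}^\pm$ as $t\to t_0^\pm$ within $\mathcal G$. These exist at every $t_0\in I$, and from inside at finite endpoints.

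**Proposition 7.** *Let $v$ be an admissible flow on $(0,1)$ with $\mathcal D=0$. If $\mu_0^+$ is supported at the origin, then $v=0$.*

We will show that the vorticity $\omega=\operatorname{curl}v$ vanishes, using a substitute for $|\omega|^2$ whose evolution we can control.

Write $\bar g=\eta*g$. Fix $0\le\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$. For a point $(x,t)$ and $\rho>0$, define
$$V_\rho(y)=\frac{v(x+\rho y,t)-v(x,t)}\rho,\qquad e_\rho(x,t)=\int\psi\,\big(|V_\rho-\bar V_\rho|^2+|\operatorname{curl}\bar V_\rho|^2\big)\,dy .$$
Let $w_\rho$ be the Helmholtz projection of $V_\rho$ on the ball $B_4$. With norms taken on $B_4$, put
$$\Gamma_\rho=\|w_\rho\|_3^3+\|V_\rho\|_2\|w_\rho\|_2^2 .$$
The constant $v(x,t)$ cancels in $e_\rho$. So $e_\rho$ is smooth in $x$, and
$$e_\rho+\rho|\nabla e_\rho|\le C\rho^{-5}\int_{B_{3\rho}(x)}|v(t)|^2.\tag{5.2}$$

**Lemma 8.** *If $\mathcal D=0$, then $e_\rho\in W^{1,1}_{\rm loc}$ in space-time, and almost everywhere*
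$$\|w_\rho\|_2^2\le Ce_{4\rho},\qquad\quad|(\partial_t+v\cdot\nabla)e_\rho|\le C\,\Gamma_\rho .\tag{5.3}$$

*Proof.* The norm $\|w_\rho\|_2$ is the $L^2(B_4)$ distance from $V_\rho$ to the gradients. It equals $4^{5/2}$ times the corresponding $L^2(B_1)$ distance for $V_{4\rho}$. On a ball, the distance from a field $Z$ to the gradients is at most $C\|\operatorname{curl}Z\|_2$. Applying this to $Z=\bar V_{4\rho}$ gives the first inequality.

For the second, the Euler symmetry $v\mapsto\rho^{-1}v(\rho\,\cdot,t)$ reduces us to $\rho=1$. Put
$$z=v-\bar v,\qquad\zeta=\operatorname{curl}\bar v,\qquad R=\overline{v\otimes v}-\bar v\otimes\bar v .$$
The field $\bar v$ is smooth in $x$ and solves $\partial_t\bar v+\bar v\cdot\nabla\bar v+\nabla\bar\pi=-\operatorname{div}R$. Expanding $|z|^2=|v|^2-2v\cdot\bar v+|\bar v|^2$ and using $\mathcal D=0$, we get
$$\partial_t\tfrac{|z|^2}2+\operatorname{div}\Big(\tfrac{|z|^2}2v+(\pi-\bar\pi)z\Big)=-(z\cdot\nabla\bar v)\cdot z+z\cdot\operatorname{div}R .$$
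Taking the curl of the equation for $\bar v$ gives
$$\partial_t\zeta+\bar v\cdot\nabla\zeta=\zeta\cdot\nabla\bar v-\operatorname{curl}\operatorname{div}R .$$
Since $e_1(x,t)=\int\psi(y-x)(|z|^2+|\zeta|^2)(y,t)\,dy$, these identities show that $e_1\in W^{1,1}_{\rm loc}$. At almost every $(x,t)$, after translating $x$ to the origin and writing $V=V_1$, they give
$$\begin{aligned}\tfrac12(\partial_t+v\cdot\nabla)e_1={}&\int\Big(\tfrac{|z|^2}2V+\tfrac{|\zeta|^2}2\bar V+(\pi-\bar\pi)z\Big)\cdot\nabla\psi\\&+\int\psi\Big((\zeta\cdot\nabla\bar V)\cdot\zeta-(z\cdot\nabla\bar V)\cdot z+z\cdot\operatorname{div}R-\zeta\cdot\operatorname{curl}\operatorname{div}R\Big).\end{aligned}\tag{5.4}$$

The rest of the proof takes place at this fixed time. Subtracting a constant from $v$ does not change $z$, $\zeta$, $R$ or $\operatorname{div}\operatorname{div}(v\otimes v)$, so we may compute them from $V$.

On $B_4$ write $V=w+Y$, where $w=w_1$ and $Y$ is the gradient of a harmonic function. Then $\|Y\|_{C^2(B_3)}\le C\|V\|_2$. The mean value property gives $\bar Y=Y$ on $B_3$. Thus $z=w-\bar w$ and $\zeta=\operatorname{curl}\bar w$ on $B_2$. For $a=2,3$,
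$$\|z\|_{L^a(B_2)}\le C\|w\|_a,\qquad\|\zeta\|_{L^\infty(B_2)}\le C\|w\|_2,\qquad\|\bar V\|_{C^1(B_2)}\le C\|V\|_2 .$$
Using $V=w+Y$ in the first term of (5.4), we see that all terms not involving $\pi$ or $R$ are bounded by $C\Gamma_1$.

For the other terms, put
$$F=w\otimes w+w\otimes Y+Y\otimes w,\qquad\pi_1=(-\Delta)^{-1}\operatorname{div}\operatorname{div}(\mathbf 1_{B_3}F),\qquad\chi=\tfrac12\big(\overline{|Y|^2}-|Y|^2\big).$$
Since $\operatorname{div}(Y\otimes Y)=\nabla|Y|^2/2$, the function $\pi+|Y|^2/2-\pi_1$ is harmonic on $B_3$. Therefore, on $B_2$,
$$\pi-\bar\pi=\chi+\pi_1-\bar\pi_1,\qquad\operatorname{div}R=\nabla\chi+\operatorname{div}R_1,$$
where $R_1=\bar F-\bar w\otimes\bar w-\bar w\otimes Y-Y\otimes\bar w$.

The total contribution of $\chi$ to (5.4) is $\int z\cdot\nabla(\psi\chi)=0$. Next, $\|R_1\|_{C^2(B_2)}\le C\|V\|_2\|w\|_2$. Finally, the Calderón–Zygmund inequality gives $\pi_1=\pi'+\pi''$ with
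$$\|\pi'\|_{3/2}\le C\|w\|_3^2,\qquad\|\pi''\|_2\le C\|V\|_2\|w\|_2 .$$
So the remaining terms are also bounded by $C\Gamma_1$. ∎

*Proof of Proposition 7.*

**Step 1: an integrable majorant.** Choose $s<\min(q,3)$ so close to $\min(q,3)$ that $s>9/5$ and
$$1<b:=\frac{3s}{5s-6}<\min(p,q).$$
This is possible because $b\to\max(3p/5,1)$, and $3p/5<q$ is equivalent to $q>9/5$.

Let $m=(\mathcal M|\nabla v|^s)^{1/s}$, where $\mathcal M$ is the spatial maximal operator. Then $\|m(t)\|_{q,\infty}\le C\|\nabla v(t)\|_{q,\infty}$. Since $b<\min(p,q)$, (4.7) gives $m^b\in L^1(B\times(0,1))$ for every ball $B$.

Put $s^*=3s/(3-s)$. At almost every point, $v(x,t)$ differs from its average on $B_{4\rho}(x)$ by at most $C\rho\,m(x,t)$. The Sobolev–Poincaré inequality therefore gives
$$\|w_\rho\|_{s^*}\le C\|V_\rho\|_{s^*}\le Cm\qquad\text{for all }\rho>0 .$$
In particular, $e_\rho\le Cm^2$ and $\Gamma_\rho\le Cm^3$. Hölder's inequality gives $\|w_\rho\|_3^3\le\|w_\rho\|_2^{3-b}\|w_\rho\|_{s^*}^b$, where $0<3-b<2$. With (5.3), we obtain
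$$\Gamma_\rho\le C(1+m^b)(1+e_{4\rho}).\tag{5.5}$$

To close this estimate, sum over scales:
$$E_\varepsilon=\sum_{j\ge0}2^{-j}e_{4^j\varepsilon}.$$
By (5.2), (5.3) and (5.5), the series converges in $W^{1,1}(B\times(0,1))$, and its sum is bounded and Lipschitz in $x$. Since $\sum_j2^{-j}e_{4^{j+1}\varepsilon}\le2E_\varepsilon$,
$$|(\partial_t+v\cdot\nabla)E_\varepsilon|\le C\sum_{j\ge0}2^{-j}\Gamma_{4^j\varepsilon}\le C(1+m^b)(1+E_\varepsilon).\tag{5.6}$$

**Step 2: pointwise limits.** Functions in $W^{1,s}_{\rm loc}$ are almost everywhere differentiable in the $L^{s^*}$ sense [15, §6.1]. So at almost every $(x,t)$, we have $V_\rho\to(y\cdot\nabla)v(x,t)$ in $L^{s^*}(B_4)$ as $\rho\to0$.

The Helmholtz projection of this linear field is $\frac12\omega\times y$. Hence
$$e_\rho\to\|\psi\|_1|\omega|^2,\qquad\limsup_{\rho\to0}\Gamma_\rho\le C|\nabla v||\omega|^2 .$$
Dominated convergence in $j$ gives, almost everywhere,
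$$E_\varepsilon\to E_0:=2\|\psi\|_1|\omega|^2,\qquad\limsup_{\varepsilon\to0}|(\partial_t+v\cdot\nabla)E_\varepsilon|\le C|\nabla v|E_0 .\tag{5.7}$$

At the initial time, (5.2) and the hypothesis on $\mu_0^+$ give, for $x\ne0$,
$$\limsup_{\mathcal G\ni t\downarrow0}E_\varepsilon(x,t)\le C|x|^{-5}\sum_{j:\,3\cdot4^j\varepsilon\ge|x|}2^{-j}\le C\varepsilon^{1/2}|x|^{-11/2}.\tag{5.8}$$

**Step 3: renormalization.** For $0<\delta\le1$ and $L>1$, put
$$\beta(E)=\frac E{\delta+E},\qquad\varphi(x,t)=\Big(1-\frac{|x|+t}L\Big)_+ .$$
Then $\partial_t\varphi+v\cdot\nabla\varphi\le(|v|-1)_+/L\le|v|^2/L$. The chain rule and (5.8) give, for almost every $t$,
$$\int\beta(E_\varepsilon(t))\varphi(t)\le\int_{B_L}\beta\big(C\varepsilon^{1/2}|x|^{-11/2}\big)+\frac{M^2}L+\int_0^1\!\!\int\varphi\,\beta'(E_\varepsilon)\,|(\partial_t+v\cdot\nabla)E_\varepsilon| .$$
We have $(1+E)\beta'(E)\le1/\delta$. By (5.6), the last integrand is therefore at most $C\delta^{-1}\varphi(1+m^b)$, uniformly in $\varepsilon$.

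Let $\varepsilon\to0$ along a sequence. By (5.7) and the reverse Fatou lemma,
$$\int\beta(E_0(t))\varphi(t)\le\frac{M^2}L+C\int_0^1\!\!\int\varphi\,|\nabla v|\,\frac{\delta E_0}{(\delta+E_0)^2}.$$
As $\delta\to0$, the last integral tends to zero by dominated convergence. Thus
$$\int_{\{\omega(t)\ne0\}}\varphi(t)\,dx\le M^2/L .$$
Letting $L\to\infty$ gives $\omega(t)=0$ for almost every $t$. A field in $L^2(\mathbb R^3)$ with zero curl and divergence vanishes. ∎

## 6. Proof of Theorem 2

**Lemma 9.** *Let $v_n$ be admissible flows on $(0,1)$ for which $1$ is $(M,\infty)$-good. Suppose their defects satisfy $|\mathcal D^{(n)}|(\mathbb R^3\times(0,1))\to0$, and their initial measures $\mu_0^+$ converge vaguely to $\alpha\delta_0$. Then $\alpha=0$.*

*Proof.* For $\varphi\in\mathcal V(\mathbb R^3)$, the functions $(v_n(t),\varphi)$ are uniformly Lipschitz. So along a subsequence, $v_n(t)\rightharpoonup v(t)$ for every $t$.

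By Lemma 6, the convergence is strong in $L^3_{\rm loc}$ and $v$ is admissible. The pressures converge weakly in $L^{3/2}$ to the pressure of $v$. Hence $v$ has zero defect.

Apply (5.1) to $v_n$, let $t_1\downarrow0$, and then let $n\to\infty$. For almost every $t$,
$$\Big|\int|v(t)|^2\phi-\alpha\phi(0)\Big|\le Ct^{1/4}\|\nabla\phi\|_\infty .$$
Thus the initial measure of $v$ is $\alpha\delta_0$. Proposition 7 gives $v=0$, so $\alpha=0$. ∎

Now let $v$ be admissible on $I$. By Lemma 4, there are $(C_0M,\infty)$-good scales tending to $0$, and others tending to $\infty$.

**Step 1: the measures $\mu_{t_0}^\pm$ have no atoms.** Fix $x_0\in\mathbb R^3$ and $t_0\in I$. Rescale by (4.5) along good scales $\ell_n\to0$, and restrict to $(0,1)$. The rescaled defects have total variation
$$|\mathcal D|\big(\mathbb R^3\times(t_0,t_0+\ell_n^{5/2})\big)\to0 .$$
The rescaled initial measures are the images of $\mu_{t_0}^+$ under $x\mapsto(x-x_0)/\ell_n$. They converge vaguely to $\mu_{t_0}^+(\{x_0\})\delta_0$. Lemma 9 gives $\mu_{t_0}^+(\{x_0\})=0$. Time reversal, $v\mapsto-v(\cdot,-t)$, gives the same for $\mu_{t_0}^-$.

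**Step 2: $\mathcal D=0$.** Let $J\subset I$ be a compact interval. We claim that $Q_{v|_J}(h)\to0$ as $h\to0$.

Otherwise there are $h_n\to0$, $t_n\in\mathcal G\cap J$ and $x_n$ such that $h_n^{3/2}|e^{h_n^2\Delta}v(x_n,t_n)|$ is bounded away from zero. The Cauchy–Schwarz inequality and the decay of the Gaussian then give, for large $n$,
$$\int_{|x-x_n|\le\sqrt{h_n}}|v(t_n)|^2\,dx\ge c_1>0.\tag{6.1}$$

The sequence $x_n$ is bounded. Indeed, suppose $|x_n|\to\infty$ along a subsequence. Apply (5.1) between $t_n$ and a fixed time in $\mathcal G$, with $\phi=\psi(\cdot-x_n)$. The local energy at the fixed time and the right side of (5.1) both tend to zero. This contradicts (6.1).

So we may assume that $x_n\to x_0$ and $t_n\to t_0$, with $t_n$ constant or strictly monotone. The constant case contradicts $v(t_0)\in L^2$. In the monotone case, (6.1) gives an atom of $\mu_{t_0}^+$ or $\mu_{t_0}^-$, contradicting Step 1. This proves the claim.

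Apply Lemma 5 on $J$. Let $\ell\to0$ along good scales, then $\varepsilon\to0$, then $K\to\infty$. We obtain $\mathcal D=0$ on the interior of $\mathbb R^3\times J$, hence on $\mathbb R^3\times I$.

**Step 3: unbounded intervals.** After time reversal, assume $\sup I=\infty$. Fix $t_0\in\mathcal G$ and rescale about $(0,t_0)$ along good scales $\ell_n\to\infty$. By Step 2, the rescaled flows have zero defect.

Their initial measures are the images of $|v(t_0)|^2dx$ under $x\mapsto x/\ell_n$. These converge to $\|v(t_0)\|_2^2\,\delta_0$. Lemma 9 gives $v(t_0)=0$. Since $\mathcal G$ has full measure, $v=0$. ∎

## 7. Proof of Theorem 1(a)

**Proposition 10.** *Let $u_n$ be weak solutions on $\Omega\times(0,T)$ whose stresses satisfy $\|S_n\|_{L^{r'}}\le M$. Let $\ell_n\to0$ be $(M,L_n)$-good for $u_n$, with $L_n\to\infty$. Then*
$$\int_0^T|\Pi_{\ell_n}(u_n)|\,dt\to0 .$$

*Proof.* By Lemma 5, it suffices to show that $Q_{u_n}(\varepsilon\ell_n)\to0$ for each fixed $\varepsilon>0$. Suppose this fails. Along a subsequence, there are points $(x_n,t_n)$ such that
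$$v_n(x,t)=\ell_n^{3/2}u_n(x_n+\ell_nx,\ t_n+\ell_n^{5/2}t)$$
satisfies
$$|(e^{\varepsilon^2\Delta}v_n)(0,0)|\ge c_2>0.\tag{7.1}$$
The map $(u,S)\mapsto(-u(T-t),S(T-t))$ preserves our class of weak solutions, so we may assume $t_n\le T/2$. Then $v_n$ is defined on $[0,T_n]$ with $T_n\to\infty$. Extend it by zero for later times.

The field $v_n$ solves (1.1) on $\Omega_n\times(0,T_n)$, where $\Omega_n=(\Omega-x_n)/\ell_n$. Its stress is $\ell_n^3S_n(x_n+\ell_nx,\,t_n+\ell_n^{5/2}t)$, whose $L^{r'}$ norm is at most $M\ell_n^{3-11/(2r')}$. This tends to zero because $r<11/5$.

By (7.1), $\operatorname{dist}(0,\Omega_n)$ is bounded. Along a subsequence, $\Omega_n$ converges locally to a set $\Omega_\infty$ that is either $\mathbb R^3$ or a half-space.

Every weak limit of $v_n(t)$ is divergence-free on $\mathbb R^3$ and vanishes outside $\Omega_\infty$. It therefore belongs to $L^2_\sigma(\Omega_\infty)$. For $\varphi\in\mathcal V(\Omega_\infty)$, the functions $(v_n(t),\varphi)$ are equicontinuous on bounded intervals for large $n$. Hence a subsequence satisfies $v_n(t)\rightharpoonup v(t)$ for all $t\ge0$, with $v$ weakly continuous.

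By (7.1), $v(0)\ne0$. By Lemma 6, $v$ satisfies (1.4), with the gradient taken on all of $\mathbb R^3$, and it solves (1.1) on $\Omega_\infty\times(0,\infty)$ with $S=0$. If $\Omega_\infty=\mathbb R^3$, this contradicts Theorem 2.

Otherwise, choose coordinates with $\Omega_\infty=\{x_3>0\}$. For every ball $B$, (4.2) gives
$$\|v\cdot\nabla v\|_{L^1(B)}\le C_B\|v\|_{2q'}\|\nabla v\|_{q,\infty}\le C_B\Lambda^{\frac52-\frac3{2q}} .$$
This is locally integrable in time, by (4.7). So the identity $\frac d{dt}(v,\varphi)=-(v\cdot\nabla v,\varphi)$ extends to almost everywhere limits of uniformly bounded sequences in $\mathcal V(\Omega_\infty)$ with uniformly bounded supports.

Let $O=\operatorname{diag}(1,1,-1)$ and $\mathcal R\varphi(x)=O\varphi(Ox)$. For $\varphi\in\mathcal V(\mathbb R^3)$, the field $\mathbf 1_{\{x_3>0\}}(\varphi+\mathcal R\varphi)$ is divergence-free on $\mathbb R^3$. Translating it upward and mollifying shows that it is such a limit.

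Testing with this field shows that $v+\mathcal Rv$ is a weak Euler solution on $\mathbb R^3\times(0,\infty)$. It satisfies (1.4), and it is nonzero because $v$ and $\mathcal Rv$ are supported in opposite half-spaces. This again contradicts Theorem 2. ∎

**Conclusion.** By Proposition 10, for each integer $k\ge1$ there is $L_k\ge k$ with the following property. If $u$ is a weak solution with $\|S\|_{L^{r'}}\le k^2$, and $\ell\le e^{-L_k}$ is $(k^2,L_k)$-good for $u$, then
$$\int_0^T|\Pi_\ell(u)|\,dt\le1/k.\tag{7.2}$$
Define
$$\Phi(L)=\inf_{k\ge1}\,k\Big(1+\frac L{L_k}\Big).$$
This function is nondecreasing and at least $1$. It tends to infinity: the terms with $k\ge K$ are at least $K$, and each of the finitely many others diverges as $L\to\infty$.

Suppose that $\int_0^T\min(f,N)^pdt=O(\Phi(\log N)\log N)$. Since $\Lambda^{5/2}=f^p$, the layer-cake formula gives, for all $L\ge1$ and all $k$,
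$$\int_{-L}^L\Theta_u\,d\sigma\le\frac25\int_0^T\min(\Lambda,e^L)^{5/2}dt\le\frac25\int_0^T\min(f,e^{3L})^pdt\le C_1kL\Big(1+\frac L{L_k}\Big).$$
Here $C_1$ is independent of $k$ and $L$, and we take $C_1\ge\sup_t\|u(t)\|_2$. Thus $1$ is $(C_1k,L_k)$-good for $u$.

Lemma 4 with $n=L_k$ gives a $(C_0C_1k,L_k)$-good scale $\ell_k\le e^{-L_k}$. For large $k$, we have $C_0C_1k\le k^2$ and $\|S\|_{L^{r'}}\le k^2$. So (7.2) applies at $\ell_k$, and $\ell_k\to0$. This proves (2.3), and hence the energy equality. ∎
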